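# Two- to three-sublattice crossover of SU(3) fermions in the square lattice: exact results in the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetism of strongly interacting SU(3) fermions in the square lattice at 1/3-filling, using an $M$-orbital Fermi-Hubbard model (FHM) that reduces to the usual one at $M=1$. Simulations and flavor-wave theory suggest that two-sublattice (2-SL) correlations give way to three-sublattice (3-SL) stripes on cooling. We prove this for $M\to\infty$, with the thermodynamic limit taken first and no assumption about the ordering pattern. There is a sharp temperature $T^*$, between $0.09\,J/\ln M$ and $0.291\,J/\ln M$ with $J=4t^2/U$, below which the spin correlations converge to those of 3-SL stripes. For $13J/\ln M\le T\ll JM$ they are of 2-SL type. The density of on-site pairs is larger in the 3-SL regime. The diagonal correlator $C(1,1)$, whose sign has been used to locate the crossover, stays positive, whereas $C(2,0)$ and $C(2,1)$ change sign. The proof uses a loop representation that controls both the zero-point energy and the entropy of every classical ground state.

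## I. Introduction

The SU(3) FHM can be realized with alkaline-earth-like atoms in optical lattices. At one particle per site it is expected to develop a period-three magnetic pattern, even though the square lattice is bipartite. Using determinant quantum Monte Carlo and linked-cluster expansions, Ibarra-García-Padilla *et al.* [1] placed its metal-insulator transition at $U_c/t\sim6$. They also reported a crossover from 2-SL to 3-SL correlations at $T\sim0.57J$, inferred from a sign change of $C(1,1)$ and an upturn in the density of on-site pairs. Later ground-state calculations found further competing states at intermediate coupling [2–4].

On the charge side, a volume-independent Mott gap has recently been proved for two flavors [5]. We know of no comparable result for the SU(3) magnetism in the square lattice. The difficulty is that the classical ground states are extensively degenerate [6], so fluctuations alone select the pattern.

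The standard analytical approach is flavor-wave theory, an expansion about the limit of large symmetric representations with $M$ boxes [6–8]. The closest earlier work is that of Tóth, Läuchli, Mila, and Penc [7]. They found that 3-SL stripes have a lower zero-point energy than helical states, other stripes, and random states on finite clusters. They also argued, by counting soft modes, that thermal fluctuations favor 2-SL states. Numerical work on the Heisenberg limit supports this picture [8,9]. These studies do not exclude all other patterns, and the harmonic correction to the ordered moment diverges [8].

Here we prove the selection proposed in Ref. [7] for large $M$ and determine its temperature scale. We minimize the zero-point energy over all classical ground states. We also bound the entropy near each of them, including singular configurations where harmonic theory fails. The argument does not use reflection positivity, on which the rigorous theory of Ref. [10] relies. As in Ref. [1], the regimes are defined by correlations at finite distances. Our statements are asymptotic in $M$ and do not settle the case $M=1$.

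Section II introduces the model and the tools. Section III states and derives the results, and Section IV discusses them. The appendices control the strong-coupling and large-$M$ limits.

## II. Model and methods

Each site has $M$ orbitals $\alpha$ and three flavors $\sigma$. The Hamiltonian is

$$H=-t\sum_{\langle i,j\rangle,\alpha,\sigma}\left(c^\dagger_{i\alpha\sigma}c_{j\alpha\sigma}+\mathrm{h.c.}\right)+U\sum_iV_i,\qquad V_i=\frac{(n_i-M)^2+\sum_{\alpha\beta}F_i^{\alpha\beta}F_i^{\beta\alpha}}{2(M+1)},\tag{1}$$

where $F_i^{\alpha\beta}=\sum_\sigma c^\dagger_{i\alpha\sigma}c_{i\beta\sigma}-\delta_{\alpha\beta}$ and $n_i$ is the total occupation. The interaction combines a charging energy and a Hund's coupling. For $M=1$ we have $V_i=(n_i-1)^2/2$, which is the model of Ref. [1] at $\mu=U/2$. We set $k_B=1$.

With $n_{i\sigma}$ summed over orbitals, the observables are

$$C(\vec r\,)=\sum_{\sigma\ne\tau}\big(\langle n_{0\sigma}n_{\vec r\sigma}\rangle-\langle n_{0\sigma}n_{\vec r\tau}\rangle\big),\qquad \mathcal D=\langle V_i\rangle .$$

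For $M=1$ and unit density, $\mathcal D$ is the density of on-site pairs.

We start from Gibbs states on square tori. We first take the thermodynamic limit, then $U/t\to\infty$ at fixed $T/J$, and finally $M\to\infty$. The first two limits may be taken along any convergent subsequences. The resulting states have the lattice symmetries and SU(3) symmetry.

The kernel of $V_i$ consists of the flavor-symmetric states with one fermion per orbital, so the limiting filling is $1/3$. It has dimension $D=(M+1)(M+2)/2$ and is represented by $M$ Schwinger bosons $b_{i\sigma}$. Define

$$X_{ij}=\sum_{\sigma\tau}b^\dagger_{i\sigma}b_{i\tau}b^\dagger_{j\tau}b_{j\sigma},\qquad E_{ij}=\sum_\sigma b^\dagger_{i\sigma}b_{j\sigma}.$$

For a bond $e=(i,j)$ with $i$ in sublattice A and $j$ in sublattice B, let $a_e=E_{ij}/\sqrt M$. The strong-coupling Hamiltonian is the Heisenberg model of Refs. [7,8],

$$H_J=\frac{J}{2M}\sum_{\langle i,j\rangle}(X_{ij}-M^2)=\frac J2\sum_e\left(a_e^\dagger a_e-M-1\right).\tag{2}$$

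Let $\varepsilon$ be the expectation of $\sum_ea_e^\dagger a_e$ per site, and let $s$ be the entropy per site. Appendix A shows that the strong-coupling state minimizes

$$f_M=\varepsilon-\theta_M\frac{s}{\ln M},\qquad \theta_M=\frac{2T\ln M}{J},\tag{3}$$

among translation-invariant states, and that

$$U\mathcal D/J=M+1-\varepsilon/2.\tag{4}$$

### A. Coherent states

A classical spin is a unit vector $z_i\in\mathbb C^3$ modulo its phase. The coherent state $|z_i\rangle$ has all $M$ bosons in the mode $z_i$.

We observe the infinite system in the box $\Lambda=\{0,\dots,L\}^2$ through the probability measure $d\nu_M=D^{|\Lambda|}\langle z|\rho_\Lambda|z\rangle\,dz$ [11]. Here $\rho_\Lambda$ is the reduced state and $dz$ is the invariant probability measure. These measures are consistent between boxes. By compactness we may pass to a subsequence along which they converge weakly to a measure $\nu$ on configurations of the whole lattice. It inherits the lattice symmetries.

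An antinormally ordered monomial with $k$ creation and $k$ annihilation operators at a site is represented by $(M+3)\cdots(M+k+2)$ times the corresponding monomial in $\bar z_i,z_i$. In particular,

$$\langle X_{ij}\rangle=(M+3)^2\int|\langle z_i,z_j\rangle|^2\,d\nu_M-2M-3.\tag{5}$$

SU(3) symmetry gives $C(\vec r\,)=\frac34(\langle X_{0\vec r}\rangle-M^2/3)$. Hence, for $\vec r\ne0$,

$$\frac{C(\vec r\,)}{M^2}\to\frac34\left[q(\vec r\,)-\frac13\right],\qquad q(\vec r\,)=\int|\langle z_0,z_{\vec r}\rangle|^2\,d\nu.\tag{6}$$

A *classical ground state* is a configuration in which neighboring spins are orthogonal. By Eq. (5), $\nu$ is supported on classical ground states whenever $\varepsilon=o(M)$.

Throughout, the constant in $O(L)$ is independent of $M$ and of the configuration. The letters $c,c'$ denote positive constants that may change from line to line.

### B. Zero-point energy and loops

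Let $z$ be a classical ground state on $\Lambda$. For bonds $e=(i,j)$ and $e'=(i',j')$, define

$$G_{ee'}=\delta_{ii'}\langle z_{j'},z_j\rangle-\delta_{jj'}\langle z_i,z_{i'}\rangle,\qquad \mathcal E(z)=\tfrac12\operatorname{tr}|G|.\tag{7}$$

The matrix $G$ is Hermitian with zero diagonal, and $\mathcal E$ is the flavor-wave zero-point energy. Henley used an analogous trace formula for the pyrochlore lattice [12]. We will often use the fact that discarding off-diagonal blocks cannot increase a trace norm.

Every plaquette has a diagonal with parallel spins at its ends. Indeed, if the two A spins are not parallel, both B spins lie in their one-dimensional orthogonal complement. A *marking* is a choice of one such diagonal in each plaquette.

A marked diagonal cuts its plaquette into two triangles. In each triangle, join the midpoints of the two bonds by a quarter circle about their common site, called the *pivot*. This is the loop construction of Baxter, Kelland, and Wu [13]. It partitions the bonds into curves: closed loops, and $2L$ arcs ending on the boundary. Orient the curves with the A sites on their left.

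Along a curve, all A spins are parallel and all B spins are parallel. The curves thus refine the two-color clusters familiar from flavor-wave theory [14].

Let $\mathcal N(z)$ be the largest number of closed loops in a marking of $z$, and fix a marking that attains it. The function $\mathcal N$ is upper semicontinuous, because a small change of $z$ creates no new parallel diagonals.

A bond whose two pivots coincide is a *corner*. Its type, A or B, is the sublattice of that pivot, and its other end is *free*. The loop formed by the four bonds at one site is a *star*. A maximal marking has two properties.

**(i)** *Two perpendicular bonds of a curve that share a site are consecutive.* Otherwise the curve passes twice through their plaquette, and both diagonals of that plaquette have parallel ends. Switching the marked diagonal reconnects the oriented curve with itself and splits off an extra closed loop. This contradicts maximality.

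**(ii)** *On a curve other than a star, corners are never consecutive, and corners of equal type are at least three steps apart. On a closed loop, the numbers of A and B corners differ by four.*

Two consecutive corners would give four consecutive bonds at one site, which form a star by (i). The pivot changes sublattice across any bond that is not a corner, so corners two steps apart have opposite types. Finally, a curve turns left at A pivots and right at B pivots. On a closed loop these numbers differ by four. Assigning half of each pivot to each of its two bonds gives the last claim.

In particular, a closed loop other than a star has at least 12 bonds.

## III. Results

We first state the regimes of the model. We then bound the zero-point energy, obtain the free energy, and deduce the correlations.

**Theorem.** *There is a constant $\theta^*$, with $0.18\le\theta^*<0.581$, such that the following hold as $M\to\infty$ for every fixed $\vec r=(x,y)\neq0$.*

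*(a) If $\theta_M\to\theta<\theta^*$, which includes $T=0$, the state is 3-SL:*

$$\frac{C(\vec r\,)}{M^2}\to\frac12\cos\frac{2\pi x}{3}\cos\frac{2\pi y}{3},\qquad \frac{U\mathcal D}{J}-M\to1-\frac2\pi .$$

*(b) If $\theta_M\to\theta\in(\theta^*,\infty)$, then $\liminf C(2,0)/M^2>-1/4$, so the conclusion of (a) fails.*

*(c) If $\theta_M\ge26$ and $T/(JM)\to0$, the state is 2-SL: $\nu$-almost surely, all spins of one sublattice are parallel. Consequently $C(\vec r\,)/M^2\to-1/4$ for odd $x+y$, and $\liminf C(\vec r\,)/M^2\ge1/8$ for even $x+y$. Moreover, $\limsup(U\mathcal D/J-M)\le1/4$.*

*(d) Whenever $T/(JM)\to0$, we have $\liminf C(1,1)/M^2\ge1/8$.*

The 3-SL regime therefore ends at $T^*=\theta^*J/(2\ln M)$.

### Zero-point energy

The main estimate shows that every corner and every closed loop costs energy.

**Proposition 1.** *If the maximal marking of $z$ has $K$ corners, then*

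$$\mathcal E(z)\ge\frac4\pi L^2+\max\{0.18\,\mathcal N(z),\ 0.009\,K\}-O(L).\tag{8}$$

*Proof.* Let $G_\gamma$ be the block of $G$ on a curve $\gamma$ with $\ell$ bonds, and put

$$\Delta_\gamma=\operatorname{tr}|G_\gamma|-4\ell/\pi .$$

The box has $2L(L+1)$ bonds, so $\mathcal E\ge4L^2/\pi+\frac12\sum_\gamma\Delta_\gamma$. A star has eigenvalues $\pm(3,-1,-1,-1)$, which gives $\Delta_\gamma=6-16/\pi>0.9$. From now on $\gamma$ is not a star.

*Choice of gauge.* Choose the phases so that parallel spins on $\gamma$ are equal. Two bonds sharing a site $v$ then have matrix element $\operatorname{sgn}v$, which is $+1$ on A and $-1$ on B.

Number the bonds along $\gamma$. Let $\omega_n\in\{\pm1,\pm i\}$ be the direction of bond $n$, from its A end to its B end. At a pivot $v$ we have $\omega_{n+1}=i(\operatorname{sgn}v)\,\omega_n$. After replacing $G_{mn}$ by $\bar\omega_mG_{mn}\omega_n$,

$$G_{n,n+1}=i,\qquad G_{mn}=-\operatorname{sgn}v\quad\text{for collinear bonds meeting at }v.$$

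By (i), these and their conjugates are the only nonzero entries.

If either bond of a collinear pair has a pivot at $v$, then (i) shows that the pair flanks a corner. Otherwise both bonds are corners with the common free end $v$. They then have equal type and lie an even number of steps apart, because horizontal and vertical bonds alternate. The only exceptions involve the end bonds of an arc, and they contribute $O(1)$.

*Trial matrix.* For any Hermitian $W$ with $\|W\|\le1$, we have $\operatorname{tr}|G_\gamma|\ge\operatorname{tr}WG_\gamma$. On a closed loop, start from the sign of the nearest-neighbor part of $G_\gamma$, which is

$$W_{mn}=i\eta_{n-m},\qquad \eta_m=\frac2\ell\cot\frac{\pi m}{\ell}\ \ (m\text{ odd}),\qquad \eta_m=0\ \ (m\text{ even}).$$

On an arc, use the restriction of the infinite-chain kernel, $\eta_m=2/(\pi m)$ for odd $m$. In both cases $0\le\eta_5\le\eta_3\le\eta_1/3$, and $\eta_m$ decreases over odd $0<m<\ell$.

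By symmetry, assume that A corners are at least as numerous as B corners, and let $\kappa$ be their number. At every A corner $n$, rotate the basis to

$$|v_{n\pm1}\rangle=c_+|n\pm1\rangle+c_-|n\mp1\rangle\pm i\xi|n\rangle,\qquad |v_n\rangle=\cos\varphi\,|n\rangle+i\xi\big(|n+1\rangle-|n-1\rangle\big),$$

where $c_\pm=(1\pm\cos\varphi)/2$, $\xi=\sin\varphi/\sqrt2$, and $\varphi=\arcsin(1/7)$. Leave the other basis vectors unchanged. The rotated triples are disjoint by (ii), so $W'_{mn}=\langle v_m|W|v_n\rangle$ also has norm at most one.

A consecutive pair contributes $2\operatorname{Im}W'_{n,n+1}$ to $\operatorname{tr}W'G_\gamma$. A collinear pair contributes $-2(\operatorname{sgn}v)\operatorname{Re}W'_{mn}$. The complete list is as follows.

| Pair of bonds | Contribution |
|---|---|
| Consecutive, neither rotated | $2\eta_1$ |
| Consecutive, inside a triple | $2\eta_1\cos2\varphi$ |
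| Consecutive, exactly one rotated | $2(c_+\eta_1+c_-\eta_3)$ |
| Consecutive, in different triples | $2(c_+^2\eta_1+2c_+c_-\eta_3+c_-^2\eta_5-\xi^2\eta_3)$ |
| Flanking an A corner | $4\xi\eta_1\cos\varphi$ |
| Flanking a B corner | $0$, $\ 2\xi\eta_3$, or $4\xi(c_+\eta_3+c_-\eta_5)$ |
| A corners $m$ steps apart with a common free end | $4\xi\cos\varphi\,(\eta_{m-1}-\eta_{m+1})$ |
| B corners with a common free end | $0$ |

The last three rows are nonnegative. Sharing the loss in the fourth row between its two triples, the gain over $\varphi=0$ per A corner is at least

$$\eta_1\left[2\sqrt2\sin\varphi\cos\varphi-8\sin^2\varphi-2(1-\cos\varphi)-\tfrac13\sin^2\varphi\right]>\frac{\eta_1}{5}.$$

For an arc, this gives $\Delta_\gamma\ge2\kappa/(5\pi)-O(1)$.

For a closed loop, $\kappa\ge4$ and $\ell\ge12$. Since $2\ell\eta_1=4\cot(\pi/\ell)\ge4\ell/\pi-4.21/\ell$ and $\eta_1\ge0.622$,

$$\Delta_\gamma\ge\frac{\kappa\eta_1}{5}-\frac{4.21}{\ell}\ge0.036\,\kappa.\tag{9}$$

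The numbers $\kappa$ count at least half of the corners. This proves the bound involving $K$.

*Cost of a closed loop.* It remains to show that $\Delta_\gamma\ge0.36$. If $\kappa\ge5$, then $\ell\ge16$ and $\eta_1\ge0.628$, so Eq. (9) suffices. It also suffices if $\kappa=4$ and $\ell\ge32$, where $\eta_1\ge0.634$.

Suppose that $\kappa=4$ and $\ell<32$. By (ii), the loop has no B corners. A topmost site of $\gamma$ has no horizontal bond of $\gamma$, since the plaquette above would pair that bond with an upward one. This site is therefore the free end of exactly one corner. The same holds in the other three directions, so none of the four corners shares its free end.

Let $Z$ project onto the kernel of $W$. Its entries are $2/\ell$ at even distances and zero otherwise. Since $\|W-Z\|=1$,

$$\operatorname{tr}|G_\gamma|\ge\operatorname{tr}(W-Z)G_\gamma=4\cot\frac\pi\ell+\frac{16}{\ell}.$$

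Hence $\Delta_\gamma\ge11.79/\ell>0.36$. ∎

Configurations without corners are diagonal stripes, which include the helices of Ref. [7]. We treat them next.

**Proposition 2.** *Suppose that $z$ depends only on $x+y$, or only on $x-y$. Let $\chi_i$ be the modulus of the overlap between the spins to the left and right of $i$. Then*

$$\mathcal E(z)\ge\sum_{i\in\mathrm B}g(\chi_i)-O(L),\qquad g(\chi)=\sum_\pm\int_0^\pi\frac{dk}{\pi}\sqrt{\chi^2+4(1\pm\chi)\sin^2k},\tag{10}$$

*where the sum runs over interior B sites. Equality holds up to $O(L)$ if $\chi_i=0$ on A. Moreover, $g(\chi)>g(0)=8/\pi$ for $\chi>0$.*

*Proof.* Group the bonds into strips, one for each diagonal line of parallel B spins. The entries of $G$ between strips have modulus $\chi_i$ with $i\in\mathrm A$. Discard them.

A strip consists of two zigzag chains that are mirror images. In the even and odd sectors, at momentum $2k$, its matrix is

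$$ww^\dagger-(1\pm\chi)uu^\dagger,\qquad u=(1,1)^{\mathsf T},\quad w=(1,e^{2ik})^{\mathsf T}.$$

Half of its trace norm is the square root in Eq. (10). A finite strip differs from its bulk value by $O(1)$, because cutting a strip changes a bounded number of entries.

The square roots are the lengths of the vectors $\big((2\pm\chi)\sin k,\ \chi\cos k\big)$. By the triangle inequality their sum is at least $\sqrt{16\sin^2k+4\chi^2\cos^2k}$, which proves the last claim. ∎

Two configurations will serve for comparison. The 3-SL stripes $123123\ldots$ have $\mathcal E=4L^2/\pi+O(L)$ and saturate Eq. (8). The 2-SL stripes $12131213\ldots$, with flavor 1 on A, have

$$\mathcal E=\tfrac12g(1)L^2+O(L),\qquad \mathcal N=\tfrac12L^2+O(L),\qquad g(1)=1+2\sum_{n\ge0}\binom{1/2}{n}^24^{-n}=3.127\ldots\tag{11}$$

The series follows from $1+8\sin^2k=|2-e^{2ik}|^2$.

### Free energy

The following estimates connect the quantum model to $\mathcal E$ and $\mathcal N$. They express that each closed loop carries an entropy $\ln M$. Their proofs are in Appendices B–D.

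**Proposition 3.** *Fix $L$ and let $M\to\infty$. If $\varepsilon$ stays bounded, then*

$$\liminf|\Lambda|\,\varepsilon\ge\int\mathcal E\,d\nu,\tag{12}$$

$$\limsup\frac{|\Lambda|\,s}{\ln M}\le\int\mathcal N\,d\nu+O(L).\tag{13}$$

*If $\theta_M\to\theta<\infty$, then for every classical ground state $z$ on $\Lambda$,*

$$\limsup L^2f_M\le\mathcal E(z)-\theta\mathcal N(z)+O(L).\tag{14}$$

*If $\theta_M\to\infty$ and $T/(JM)\to0$, then $\varepsilon=o(M)$ and*

$$\int\mathcal N\,d\nu\ge\tfrac12L^2-O(L).\tag{15}$$

For finite $\theta$, Eq. (14) and $s\le\ln D$ show that $\varepsilon$ is bounded. Equations (12)–(14) then place both $\liminf f_M$ and $\limsup f_M$ within $O(1/L)$ of $L^{-2}\min_z(\mathcal E-\theta\mathcal N)$. The limiting free energy therefore exists:

$$f(\theta)=\lim_{M\to\infty}f_M=\frac1{L^2}\min_z\big[\mathcal E(z)-\theta\mathcal N(z)\big]+O(1/L).\tag{16}$$

The same inequalities give

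$$\int(\mathcal E-\theta\mathcal N)\,d\nu\le L^2f(\theta)+O(L).\tag{17}$$

The function $f$ is continuous and nonincreasing. Proposition 1 and the 3-SL stripes give $f(\theta)=4/\pi$ for $\theta\le0.18$. Equation (11) gives $f(\theta)\le[g(1)-\theta]/2$. We define $\theta^*$ as the largest $\theta$ with $f(\theta)=4/\pi$, so that

$$0.18\le\theta^*\le g(1)-8/\pi<0.581.\tag{18}$$

### Spin correlations and on-site pairs

It suffices to prove the theorem along subsequences on which $\nu_M$ converges and $\theta_M$ has a finite or infinite limit.

*Proof of (a).* By Eq. (16), every classical ground state satisfies $\mathcal E-\theta^*\mathcal N\ge4L^2/\pi-O(L)$. Comparing with Eq. (17) at $\theta<\theta^*$, and then using Proposition 1, we obtain

$$\int\mathcal N\,d\nu=O(L),\qquad\int\mathcal E\,d\nu\le\frac4\pi L^2+O(L),\qquad\int K\,d\nu=O(L).$$

An interior bond is a corner exactly when the marked diagonals on its two sides have different directions. Hence $z$ is striped on any square window that contains no corner.

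Fix the size of the window. The expected number of its translates in $\Lambda$ that are not striped is $O(L)$, out of about $L^2$. Translation invariance and $L\to\infty$ show that each window is striped almost surely. Taking larger and larger windows, the whole configuration is striped.

Proposition 2 now gives $\int g(\chi_0)\,d\nu\le g(0)$, so every $\chi_i$ vanishes almost surely. Any three consecutive stripes are then mutually orthogonal, which forces period three. The two orientations have equal weight by reflection symmetry. Thus

$$q(x,y)=\tfrac12\mathbf 1[x+y\equiv0\bmod3]+\tfrac12\mathbf 1[x-y\equiv0\bmod3],$$

and Eq. (6) gives the stated correlations. Finally, Eq. (13) gives $s/\ln M\to0$. Therefore $\varepsilon\to4/\pi$, and Eq. (4) gives $\mathcal D$. ∎

*Proof of (b).* Otherwise some limit has $q(2,0)=q(0,2)=0$. Every closed loop has a corner, and the bonds flanking a corner end on parallel spins two sites apart. Thus $\mathcal N=0$ almost surely. Equations (8) and (17) then give $f(\theta)\ge4/\pi$, which contradicts $\theta>\theta^*$. ∎

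*Proof of (c).* Let $R$ be the number of bonds that are not in stars. The number of stars $N_\star$ satisfies

$$N_\star=\tfrac12L^2-\tfrac14R+O(L),\qquad\mathcal N\le N_\star+\tfrac1{12}R.\tag{19}$$

We first show that $\int R\,d\nu=o(L^2)$. For $\theta_M\to\infty$ this follows from Eqs. (15) and (19). Suppose now that $\theta_M\to\theta\in[26,\infty)$.

For a finite set $\Omega$ of B sites, let $G_\Omega$ be the block of $G$ on their bonds. Let $F(\Omega)$ be the minimum of $\frac12\operatorname{tr}|G_\Omega|$ over classical ground states with all A spins parallel, and set $\bar F=\sup_\Omega F(\Omega)/|\Omega|$.

Let $Q$ be the set of interior B sites of $\Lambda$. For a translate $\Omega'\subset Q$ of a fixed $\Omega$, the quantity $\operatorname{tr}|G_{\Omega'}|$ is at most the sum of the diagonal entries of $|G_Q|$ on the bonds of $\Omega'$. Summing over translates gives $\liminf_LF(Q)/|Q|\ge F(\Omega)/|\Omega|$. Therefore

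$$F(Q)=\tfrac12\bar FL^2+o(L^2),\qquad\bar F\le g(1),\qquad f(\theta)\le\tfrac12(\bar F-\theta).$$

Given $z$, take $\Omega$ to be the set of centers of its B-centered stars. Stars that share an A site have the same outer spin. A separate SU(3) rotation of each connected group thus shows that $\frac12\operatorname{tr}|G_\Omega(z)|\ge F(\Omega)$.

Next, combine minimizers for $\Omega$ and $Q\setminus\Omega$. They are coupled only at A sites with $d\ge1$ bonds to $\Omega$ and $d'\ge1$ bonds to $Q\setminus\Omega$. The coupling is a $d\times d'$ matrix of overlaps of unit vectors, so its trace norm is at most $\sqrt{dd'}\le\sqrt3\,d'$. None of these $d'$ bonds lies in a star of $z$. Hence

$$F(Q)\le F(\Omega)+\bar F\,|Q\setminus\Omega|+\sqrt3R,$$

which gives $F(\Omega)\ge\bar F|\Omega|-\sqrt3R-o(L^2)$. The same holds for A-centered stars. With Eq. (19),

$$\mathcal E-\theta\mathcal N\ge\frac{\bar F-\theta}{2}L^2+\left(\frac\theta6-\frac{\bar F}{4}-2\sqrt3\right)R-o(L^2).$$

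The coefficient of $R$ is positive for $\theta\ge26$. Equation (17) now gives $\int R\,d\nu=o(L^2)$.

If all bonds of a window lie in stars, each bond has exactly one end that is a star center. The centers then fill one sublattice of the window, and the spins on the other are parallel. The window argument of part (a) shows that one whole sublattice is parallel almost surely.

It follows that $q=0$ between different sublattices. Within a sublattice $q\ge1/2$, since the origin lies on a parallel sublattice with probability at least $1/2$. Equation (6) gives the correlations.

Each star contributes 3 to the lower bound on $\mathcal E$. Equation (12), applied along any subsequence with bounded $\varepsilon$, therefore gives $\liminf\varepsilon\ge3/2$. Equation (4) gives the bound on $\mathcal D$. ∎

*Proof of (d).* In all these cases $\nu$ is supported on classical ground states. Every plaquette has a parallel diagonal, so $q(1,1)+q(1,-1)\ge1$. The two terms are equal by symmetry, and Eq. (6) finishes the proof. ∎

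## IV. Discussion and outlook

We have shown that the change from 2-SL to 3-SL correlations occurs in the infinite square lattice in the limit on which flavor-wave theory is based. A closed loop costs a zero-point energy of order $J$ and gains an entropy $\ln M$. This balance sets the scale $J/\ln M$. The ground-state value $\varepsilon=4/\pi$ also proves that the flavor-wave energy of Refs. [7,8] is asymptotically exact: the minimum of $\sum X_{ij}$ per site is $-(2-4/\pi)M+o(M)$.

The theorem bears on both signatures used in Ref. [1]. It supports the upturn of the density of on-site pairs. Between regimes (c) and (a), $U\mathcal D$ rises by at least $(3/4-2/\pi)J\approx0.11J$.

It does not support a negative $C(1,1)$ as a signature of 3-SL order. The two stripe orientations have diagonal correlations of opposite sign, as noted in Ref. [9], and for ideal stripes their average is positive at every $M$. This does not contradict the data of Ref. [1] at $M=1$ and $U/t=8$, but ideal 3-SL order cannot explain their negative sign. Our results point to other correlators for quantum gas microscopy:

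| Limit of $C/M^2$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ |
|---|---|---|---|---|
| 2-SL regime | $-1/4$ | $\ge1/8$ | $\ge1/8$ | $-1/4$ |
| 3-SL regime | $-1/4$ | $1/8$ | $-1/4$ | $1/8$ |

Several questions remain. We have no rate of convergence in $M$ and no result on $U_c$. We have not proved long-range order at finite $M$, including the orientational order anticipated in Ref. [7]. Equation (16) determines $\theta^*$, but we have only bounded it, and we have not identified the states for $\theta^*<\theta<26$. We conjecture that the upper bound $g(1)-8/\pi$ in Eq. (18) is exact and marks a direct transition to the $1213$ stripes.

## Appendix A: Strong-coupling limit

Here $M$ is fixed, and constants may depend on it but not on the number of sites $N_s$. We use the usual canonical transformation [15] with explicit error bounds.

The operators $F_i^{\alpha\beta}$ generate U($M$). Adding or removing a fermion takes $\ker V_i$ to the fundamental representation or its conjugate, with Casimir $M$. In both cases $V_i=1/2$.

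Let $\mathcal T_e$ be the hopping on bond $e$, and let $P_e$ project both ends onto their kernels. Put $V=\sum_iV_i$ and

$$\mathcal T^+=\sum_e\mathcal T_eP_e=(\mathcal T^-)^\dagger,\qquad\mathcal T^0=\sum_e(1-P_e)\mathcal T_e(1-P_e),\qquad Y=\frac{\mathcal T^+-\mathcal T^-}{U}.$$

Then $[V,\mathcal T^\pm]=\pm\mathcal T^\pm$ and $\pm\mathcal T^0\le ctV$. Taylor's formula gives

$$e^YHe^{-Y}=UV+\mathcal T^0+[Y,\mathcal T^0]+\frac{[\mathcal T^+,\mathcal T^-]}{U}+O(N_st^3/U^2).$$

The remainder is bounded in norm because nested commutators are sums of $O(N_s)$ local terms.

Compress each local second-order term by the projector $P$ onto the kernels at the sites of its support. Only the terms $-P_e\mathcal T_e^2P_e/U$ survive. They equal $(J/2)\sum_\alpha P_e(\Pi_\alpha-1)P_e$, where $\Pi_\alpha$ exchanges the flavors in orbital $\alpha$ of the two sites. In the symmetric representation $P_e\Pi_\alpha P_e=X_{ij}/M^2$. This yields Eq. (2).

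Each discarded term $A$ has norm $O(J)$ and satisfies $PAP=0$. Thus $\pm A\le cJ[t/U+(U/t)(1-P)]$, and

$$\pm\left(e^YHe^{-Y}-UV-H_J\right)\le c\,(tV+N_sJt/U).$$

Now add any translation-invariant, finite-range spin interaction $H'$ of strength $O(J)$, with each term extended by zero outside the kernels. The transformation changes it by $O(N_sJt/U)$.

In $(U\pm ct)V+H_J+H'$, the set of sites outside the kernel is conserved. Each such site costs an energy of order $U$ and changes the other terms by $O(J)$. Summing over these sets shows that the free energy per site, in units of $J$, converges to that of $H_J+H'$, uniformly in $N_s$.

The Peierls–Bogoliubov inequality passes to the limit. Every limit state is therefore a tangent functional to the free energy at $H_J$. For a finite-range quantum spin system, such a functional minimizes the free-energy density among translation-invariant states [16]. At $T=0$, the choice $H'=-H_J$ shows this directly.

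Finally, replace $U$ by $xU$ at fixed $t$ and $T$, and take $H'=(1-1/x)H_J$. The limiting free energy does not depend on $x$. The same inequality gives, in the limit,

$$(x-1)\frac{U\mathcal D}{J}+\left(1-\frac1x\right)\frac{\langle H_J\rangle}{JN_s}\ge0.$$

Letting $x\to1$ from both sides proves Eq. (4).

## Appendix B: Lower bound on the energy

In the remaining appendices, constants may depend on $L$ but not on $M$.

To prove Eq. (12), work in the space with $M|\Lambda|$ bosons in total, and let $\psi$ purify $\rho_\Lambda$. The Hermitian operator matrix

$$\hat G_{ee'}=-[a_e,a_{e'}^\dagger]=\frac{\delta_{ii'}E_{j'j}-\delta_{jj'}E_{ii'}}{M}$$

has norm at most a constant $c$, and its classical symbol is $G$.

Take a real polynomial $p$ with $|p|\le1$ on $[-c,c]$, and set $B_e=\sum_{e'}p(\hat G)_{ee'}a_{e'}$. The spectral theorem gives

$$\sum_e\langle a_e^\dagger a_e\rangle\ge\sum_e\langle B_e^\dagger B_e\rangle\ge\sum_e\langle[B_e^\dagger,B_e]\rangle .$$

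The entries of $p(\hat G)$ are bounded. Their mutual commutators are $O(M^{-1})$, and their commutators with $a_e$ are $O(M^{-1/2})$. Also $\|a_e\psi\|=O(1)$, since $\varepsilon$ is bounded. Moving these entries past the $a_e$ therefore gives

$$\sum_e\langle[B_e^\dagger,B_e]\rangle=\sum_e\big\langle\big(p(\hat G)\,\hat G\,p(\hat G)\big)_{ee}\big\rangle+O(M^{-1/2}).$$

The operator on the right is a fixed polynomial in $b/\sqrt M$ and $b^\dagger/\sqrt M$ that conserves each site occupation. By Sec. II A, its expectation tends to $\int\operatorname{tr}[G\,p(G)^2]\,d\nu$.

We can choose $p$ so that $xp(x)^2$ approximates $\max(x,0)$ uniformly. Since $\operatorname{tr}G=0$, the positive part of $G$ has trace $\mathcal E$. The box has at most $2|\Lambda|$ bonds, and Eq. (12) follows.

## Appendix C: Upper bound on the entropy

Let $\Phi(z)=\sum_{\langle i,j\rangle}|\langle z_i,z_j\rangle|^2$, summed over the bonds of $\Lambda$. The distance between spins is $d(z,z')=\sqrt{1-|\langle z,z'\rangle|^2}$.

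**Lemma.** *Every classical ground state $z^0$ has a neighborhood $\mathcal U$ such that, for $0<\delta\le1/2$,*

$$\operatorname{vol}\{z\in\mathcal U:\Phi(z)\le\delta^2\}\le c\,\delta^{\,4|\Lambda|-2\mathcal N(z^0)-O(L)}.\tag{C1}$$

*Proof.* Consider a plaquette $p$, and let $d_A$ and $d_B$ be the distances between the spins on its two diagonals. If both are nonzero, the planes spanned by the two pairs share a unit vector. Its coefficients in the two pairs are bounded by $1/d_A$ and $1/d_B$. Taking the inner product of the two expansions gives $d_Ad_B\le4\delta$.

There is therefore a number $\tau_p\in[0,1]$ with

$$d_A\le c\,\delta^{1-\tau_p},\qquad d_B\le c\,\delta^{\tau_p}.\tag{C2}$$

If the A diagonal is not parallel in $z^0$, then $d_A$ is bounded below on a small $\mathcal U$, and we take $\tau_p=1$. If the B diagonal is not parallel, we take $\tau_p=0$. After changing $c$, we may restrict each $\tau_p$ to $O(|\ln\delta|)$ values. Fix these values.

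For $0<\tau<1$, mark the A diagonal where $\tau_p\le\tau$ and the B diagonal elsewhere. This is a marking of $z^0$, so it has at most $\mathcal N(z^0)$ closed loops. Let $\Gamma_\tau$ be the graph of its A diagonals on all A sites.

Build a spanning tree of the A sites by Kruskal's rule [17]: add diagonals in order of increasing $\tau_p$, rejecting those that close a cycle. Set $w_p=\tau_p$ on the tree and $w_p=1-\tau_p$ elsewhere.

The number of tree diagonals with $\tau_p>\tau$ is the number of components of $\Gamma_\tau$ minus one. The number of rejected diagonals with $\tau_p\le\tau$ is the number of bounded faces of $\Gamma_\tau$. Each bounded face is lined by a closed loop, and each component that avoids the boundary is surrounded by one. These loops are distinct. Integrating over $\tau$ gives

$$\sum_pw_p\le\mathcal N(z^0)+O(L).$$

Now draw the curves of Sec. II B using the tree diagonals, with B diagonals in all other plaquettes. There are no closed loops, since one would either disconnect the tree or require a cycle in it.

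Integrate over the boundary spins first, and then follow the arcs. When an interior site is first met, it is a neighbor of an earlier site. It is also joined to an earlier site by the chosen diagonal of a plaquette $p$, and different sites use different plaquettes.

By Eq. (C2), the new spin lies within $\delta$ of a fixed projective line and in a ball of radius $c\delta^{1-w_p}$. The allowed volume is at most $c'\delta^{4-2w_p}$. Multiplying over interior sites gives Eq. (C1) for the fixed $\tau_p$. Summing over their values costs a power of $|\ln\delta|$, which we absorb by lowering the exponent by one. ∎

Since $\mathcal N$ is upper semicontinuous, there is a continuous function $\tilde{\mathcal N}$ on all configurations with $\tilde{\mathcal N}\ge\mathcal N$ on ground states and $\int\tilde{\mathcal N}d\nu\le\int\mathcal N\,d\nu+1$.

Cover the ground states by finitely many neighborhoods from the lemma, chosen so that $\tilde{\mathcal N}\ge\mathcal N(z^0)-1$ on each. Outside them $\Phi$ is bounded below. Hence, for $\lambda\ge1$,

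$$\int e^{-\lambda\Phi}\lambda^{-\tilde{\mathcal N}}dz\le c\,\lambda^{-2|\Lambda|+O(L)}.$$

Subadditivity and Wehrl's inequality [18] give

$$|\Lambda|s\le S(\rho_\Lambda)\le|\Lambda|\ln D-\int\ln\frac{d\nu_M}{dz}\,d\nu_M .$$

The classical Gibbs inequality then yields

$$|\Lambda|s\le2|\Lambda|\ln M+\lambda\int\Phi\,d\nu_M+\left[\int\tilde{\mathcal N}d\nu_M-2|\Lambda|+O(L)\right]\ln\lambda+c.\tag{C3}$$

Equation (5) implies

$$\int\Phi\,d\nu_M\le|\Lambda|(\varepsilon+8)/M.\tag{C4}$$

Taking $\lambda=M$ proves Eq. (13).

## Appendix D: Trial states

*Proof of Eq. (14).* Fix $z$. Consider states with a bounded number of bosons in modes orthogonal to the $z_i$, and identify them with vectors in the Fock space of these modes. On such vectors, as $M\to\infty$,

$$a_e\to b_i^\dagger(z_j)+b_j(z_i),$$

where $b_i^\dagger(w)$ creates a boson in the mode $w$. The limiting operators satisfy $[a_e,a_{e'}]=0$ and $[a_e,a_{e'}^\dagger]=-G_{ee'}$.

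For Hermitian linear forms $x_k$ in boson operators, the infimum of $\sum_kx_k^2$ is half the trace norm of the matrix $[x_k,x_l]$. This follows by bringing that antisymmetric matrix to normal form with an orthogonal transformation. Applied to the real and imaginary parts of the $a_e$, it gives $\inf\sum_ea_e^\dagger a_e=\mathcal E(z)$.

We require the boundary sites to be in their coherent states. This changes $O(L)$ bounded entries of the commutator matrix and adds an $O(L)$ constant. There is thus a Fock vector, with at most some number $m$ of bosons and none on the boundary, whose limiting energy is at most $\mathcal E(z)+O(L)$. Let $\psi$ be the corresponding spin state.

To generate entropy, rotate the interior of each closed loop $\gamma$. Let $w_{\rm in}$ and $w_{\rm out}$ be the spins on its two sides, and let $w'$ be orthogonal to both. Define

$$U_\gamma=\exp\left(\zeta_\gamma w'w_{\rm in}^\dagger-\bar\zeta_\gamma w_{\rm in}w'^\dagger\right),\qquad\zeta_\gamma\in\mathbb C .$$

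On each site, act with the product of the $U_\gamma$ for the loops enclosing it, with the outermost on the left.

Each bond crosses exactly one curve, and $U_\gamma$ fixes $w_{\rm out}$. The rotated configuration $z(\zeta)$ is therefore a classical ground state with the same boundary spins. The map $\zeta\mapsto z(\zeta)$ has an injective differential at zero, since the spins just inside an outermost rotated loop move.

The energies of the rotated states $\psi_\zeta$ converge uniformly to a continuous function of $\zeta$. On a small ball, independent of $M$, they are at most $\mathcal E(z)+O(L)$ for large $M$. Let $\rho$ be the uniform mixture of the $\psi_\zeta$ over this ball.

To bound their overlaps, put $A_z=(1+zz^\dagger)/2$. The operator $A_z^{\otimes M}$ multiplies a state with $k$ bosons orthogonal to $z$ by $2^{-k}$. Also $\|A_zA_{z'}\|\le1-c\,d(z,z')^2$. Consequently

$$|\langle\psi_\zeta,\psi_{\zeta'}\rangle|\le4^m\prod_i\big\|A_{z_i(\zeta)}A_{z_i(\zeta')}\big\|^M\le4^me^{-c'M|\zeta-\zeta'|^2}.$$

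Integrating over the $2\mathcal N(z)$ real parameters gives

$$S(\rho)\ge-\ln\operatorname{tr}\rho^2\ge\mathcal N(z)\ln M-c.$$

Finally, tile the plane with independent copies of $\rho$, reflected through the boundary lines of $\Lambda$. Neighboring copies agree on their shared coherent boundary spins. Averaging over translations gives a trial state for Eq. (3) and proves Eq. (14).

*Proof of Eq. (15).* Put $T'=2T/J$, $m=\lceil\max(1,T')\rceil$, and $\lambda=M/m$. The hypotheses imply $\lambda\to\infty$ and $m/T'=o(\ln\lambda)$.

Use a product trial state. Each A site is maximally mixed over the states with $n_2+n_3\le m$, and each B site over the states with $n_1\le m$. These spaces have dimensions at least $m^2/2$ and $m(M-m)$. On every bond $\langle X_{ij}\rangle\le2mM$. The equilibrium state therefore obeys

$$\varepsilon-T's\le cm-T'\left(2\ln M-\tfrac32\ln\lambda\right).$$

Since $s\le2\ln M$ for $M\ge4$, this gives $\varepsilon\le c'm\ln\lambda=o(M)$. It also gives

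$$s\ge\varepsilon/T'+2\ln M-\tfrac32\ln\lambda-o(\ln\lambda).$$

Insert this into Eq. (C3). By Eq. (C4) and $m\ge T'$, we have $\lambda\int\Phi\,d\nu_M\le|\Lambda|\varepsilon/T'+c$, so the energy terms cancel. Dividing by $\ln\lambda$ leaves $\int\tilde{\mathcal N}d\nu\ge|\Lambda|/2-O(L)$, which proves Eq. (15).

## References

[1] E. Ibarra-García-Padilla, C. Feng, G. Pasqualetti, S. Fölling, R. T. Scalettar, E. Khatami, and K. R. A. Hazzard, *Metal-insulator transition and magnetism of SU(3) fermions in the square lattice*, arXiv:2306.10644.

[2] C. Feng *et al.*, *Metal-insulator transition and quantum magnetism in the SU(3) Fermi-Hubbard model*, arXiv:2306.16464.

[3] *Zigzag antiferromagnets in the SU(3) Hubbard model on the square lattice*, arXiv:2506.14703.

[4] *Partial suppression of magnetism in the square lattice SU(3) Hubbard model*, arXiv:2507.08073.

[5] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

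[6] N. Papanicolaou, Nucl. Phys. B **305**, 367 (1988).

[7] T. A. Tóth, A. M. Läuchli, F. Mila, and K. Penc, Phys. Rev. Lett. **105**, 265301 (2010).

[8] B. Bauer, P. Corboz, A. M. Läuchli, L. Messio, K. Penc, M. Troyer, and F. Mila, Phys. Rev. B **85**, 125116 (2012).

[9] C. Romen and A. M. Läuchli, Phys. Rev. Research **2**, 043009 (2020).

[10] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[11] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); B. Simon, Commun. Math. Phys. **71**, 247 (1980).

[12] C. L. Henley, Phys. Rev. Lett. **96**, 047201 (2006).

[13] R. J. Baxter, S. B. Kelland, and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[14] P. Corboz, A. M. Läuchli, K. Penc, M. Troyer, and F. Mila, Phys. Rev. Lett. **107**, 215301 (2011).

[15] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[16] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979).

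[17] J. B. Kruskal, Proc. Am. Math. Soc. **7**, 48 (1956).

[18] A. Wehrl, Rep. Math. Phys. **16**, 353 (1979).
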